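\documentclass[final,3p,times]{elsarticle}
\biboptions{comma,sort&compress}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\begin{frontmatter}

\title{A closure theorem for non-linear Monte Carlo replica fits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Monte Carlo uncertainties on parton distributions are validated by checking, for a few input PDF sets, that the input lies within the error band about 68\% of the time.
Analytic support for this criterion has been limited to linear or linearized fits.
Here we prove a coverage bound for Gaussian replicas which holds for every underlying law, every observable and every fitting algorithm, however non-linear or random.
The central 68\% band contains the true value with probability at least $0.6826-1.363\,(\mu+0.0252)^2$, where $\mu$ is the imbalance between one-replica closure fits which land above and below the truth.
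Fits with $\mu=0$ therefore close at 68.1\% or better, and coverage can be certified to accuracy $\epsilon$ with of order $1/\epsilon$ single fits, in place of $1/\epsilon^2$ complete replica sets.
We extend the bound to finite replica samples and underestimated experimental errors.
We also find the exact worst case for the usual mean and standard deviation bands of a balanced fit, which is about 64\% at one sigma and 86\% at two sigma.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec-int}

\noindent
Precision predictions for the LHC rely on parton distribution functions (PDFs) whose error bands have a known statistical meaning.
In the NNPDF approach these bands come from fitting a neural network to many randomly fluctuated copies of the data, called replicas.
The resulting map from data to PDFs is far from linear.
Hadronic cross sections are quadratic in the PDFs, positivity is imposed, and the training is random and is stopped by cross-validation.

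The evidence that the bands are nevertheless reliable comes from closure tests, in which the data are simulated from a known underlying law.
Deans~\cite{DEANS} reported such tests for three laws, finding agreement within uncertainties and, where it was checked, the expected rate of about 68\%.
Later studies~\cite{NN30,NN40,DGW,MSHT,INCONS} are much more extensive, but they too are numerical and concern particular laws and particular codes.
On the analytic side, the replicas reproduce the Bayesian posterior for linear models~\cite{DGW}, and in general do not for non-linear ones~\cite{CRIT}.
The discrepancy has been computed at leading order~\cite{COST}, and the training has been solved in a regime where it is linear~\cite{NTK}.
These results do not bound the probability that the band of a non-linear fit contains the truth.

In this paper we give such a bound, with no expansion and no assumption on the fitting algorithm.
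It shows that the central band can fall appreciably below its nominal coverage only if single replicas land preferentially on one side of the truth.
We first describe the replica method and the closure test in the form we need, and then prove the bound and its consequences.
All results are analytic, and no fits have been run.

\section{The Replica Method}
\label{sec-rep}

\noindent
Let $y\in\mathbb{R}^n$ be the data and $C$ their positive definite covariance matrix.
Distances in data space are measured by $|v|^2=v^TC^{-1}v$.
Fix any real observable, such as a PDF at one value of $x$ or a cross section.
Its value for one replica is
\begin{equation}
F=F(y+\eta,\omega),\qquad \eta\sim\mathcal{N}(0,C),
\label{eq-rep}
\end{equation}
where $\omega$ collects the random seeds.
The variables $y$, $\eta$ and $\omega$ are independent, and each replica has a fresh $\eta$ and $\omega$.
This is the model of the replica method used in Refs.~\cite{DGW,INCONS}.

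We require only that the function $F$ is measurable.
It contains the theory, the parametrization, the constraints, the minimizer and the stopping rule, and it need not be continuous or find a true minimum.
The real restriction in Eq.~(\ref{eq-rep}) is that $C$ is fixed and that the fit sees $y$ only through $y+\eta$.
Settings tuned to the data must thus be frozen, or retuned within each replica.
A failed fit may be restarted with new seeds, but vetoes which discard the fluctuated data are not covered.

Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $Z$ for a standard normal variable.
For $z>0$ put $\alpha=\Phi(-z)$ and $\gamma=1-2\alpha$.
The central band of nominal level $\gamma$ runs between the $\alpha$ and $1-\alpha$ quantiles of the replicas,
\begin{equation}
I_z(y)=\{\,a:\ \Pb(F\le a\,|\,y)\ge\alpha\ \text{ and }\ \Pb(F\ge a\,|\,y)\ge\alpha\,\}.
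\end{equation}
The usual 68\% interval is $I_1$.
We will also consider the band $\bar F(y)\pm z\sigma(y)$ built from the mean and standard deviation of the replicas.
The two coincide when the replicas are Gaussian.

\section{Closure Tests}
\label{sec-ct}

\noindent
In a standard closure test the data are $y=T(f)+C^{1/2}X$, where $T(f)$ is the prediction of the underlying law $f$ and $X$ is a standard Gaussian vector.
We allow more generally
\begin{equation}
y=Y(X),\qquad |Y(x)-Y(x')|\le\lambda\,\|x-x'\|,
\label{eq-noise}
\end{equation}
with $\|\cdot\|$ the Euclidean norm.
The standard test has $\lambda=1$, whatever the law.
Gaussian data with any mean and true covariance at most $\lambda^2C$ also satisfy Eq.~(\ref{eq-noise}), so wrong theory and underestimated errors are included.

If $t$ is the true value of the observable, the quantity to be controlled is the coverage
\begin{equation}
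\xi_z=\Pb\big(t\in I_z(y)\big).
\end{equation}
Coverages are now estimated by repeating a complete fit on many simulated data sets.
For example, Ref.~\cite{INCONS} uses 25 fits of 100 replicas each, and averages over directions in data space to gain precision.

We will use something much cheaper.
A \emph{single fit} is one replica fitted to a freshly simulated $y$, so that in a standard test its input has covariance $2C$.
With probabilities taken over $y$, $\eta$ and $\omega$ together, define the \emph{sign bias}
\begin{equation}
\mu=\max\{\,0,\ 2\Pb(F<t)-1,\ 2\Pb(F>t)-1\,\}.
\end{equation}
It vanishes exactly when $t$ is a median of the single fits.
It is at most $|s|$, where $s=\E\,\mathrm{sign}(F-t)$, with equality if $F=t$ has probability zero.

One-replica fits were used in Ref.~\cite{NN30} as an approximate substitute for central values.
In statistics, $\mu/2$ is the median bias.
Efron's corrected bootstrap intervals account for it, under the assumption that a monotone transformation makes the estimator Gaussian~\cite{EFRON}.
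The closest result known to us is that of Kuchibhotla, Balakrishnan and Wasserman~\cite{HULC}, who bound the coverage of the range of several estimates by their median bias, with a loss of second order.
Their estimates must be independent, and so are built from disjoint parts of the data.
Replicas all share the same $y$, and a different argument is needed.

That argument starts from two known facts.
The first comes from work on the robustness of classifiers~\cite{COHEN,SALMAN}, and was applied to quantiles in Ref.~\cite{CHIANG}.

\begin{lemma}
\label{lem-lip}
Let $p(y)=\E\,h(y+\eta)$ with $0\le h\le1$.
Unless $p\equiv0$ or $p\equiv1$, the function $g=\Phi^{-1}(p)$ is finite and $|g(y)-g(y')|\le|y-y'|$.
\end{lemma}

\begin{proof}
Choose coordinates with $C=1$.
If $h$ is not almost everywhere $0$ or almost everywhere $1$, then $p$ is smooth and $0<p<1$.
For a unit vector $e$ we have $\partial_ep=\E[h(y+\eta)\,e\cdot\eta]$.
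Let $\chi$ be the indicator of $e\cdot\eta>-g(y)$, which also has mean $p(y)$.
Since $(h-\chi)(e\cdot\eta+g)\le0$, we get $\partial_ep\le\E[\chi\,e\cdot\eta]=\phi(g)$, that is, $\partial_eg\le1$.
\end{proof}

The second is the Gaussian isoperimetric inequality~\cite{BORELL,ST}.
For a Borel set $S$ and $r>0$ it states that
\begin{equation}
\Pb(X\in S)\ge\Phi(x)\quad\Longrightarrow\quad\Pb\big(\mathrm{dist}(X,S)\le r\big)\ge\Phi(x+r).
\label{eq-iso}
\end{equation}
It has the following standard consequence, which reduces any number of data points to one.

\begin{lemma}
\label{lem-q}
If $G$ is $\lambda$-Lipschitz, then $G(X)$ is distributed as $\lambda q(Z)$ for a non-decreasing, 1-Lipschitz function $q$.
\end{lemma}

\begin{proof}
Define $\lambda q(x)=\inf\{a:\Pb(G\le a)\ge\Phi(x)\}$.
This is non-decreasing, and $\lambda q(Z)$ is distributed as $G$.
Applying Eq.~(\ref{eq-iso}) to $S=\{G\le\lambda q(x)\}$ gives $\Pb(G\le\lambda q(x)+\lambda r)\ge\Phi(x+r)$.
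Hence $q(x+r)\le q(x)+r$.
\end{proof}

\section{Results for Closure Tests}
\label{sec-res}

\noindent
Put $u=z/\lambda$, and for $b\ge0$ define
\begin{equation}
c(b)=\Phi(u-b)-\Phi(-u-b),\qquad m(b)=2\,\E\,\Phi\big(\lambda\min(Z+b,u)\big)-1 .
\end{equation}
The function $c$ decreases from $\gamma_\lambda=2\Phi(u)-1$ to zero.
The function $m$ increases strictly from $-\delta$ to $\gamma$, where
\begin{equation}
\delta=2\,\E\max\big(\Phi(\lambda Z)-\Phi(z),0\big),\qquad 0<\delta\le2\alpha\,\Phi(-u).
\end{equation}
For $\lambda=1$ the variable $\Phi(Z)$ is uniform, so $\delta=\alpha^2$ and $\gamma+\delta=(1-\alpha)^2$.

\begin{theorem}
\label{thm-main}
For any fit of the form (\ref{eq-rep}), any data of the form (\ref{eq-noise}) and any $t$ with $\mu<\gamma$,
\begin{equation}
\xi_z\ \ge\ c\big(m^{-1}(\mu)\big)\ \ge\ \gamma_\lambda\left[1-\left(\frac{\mu+\delta}{\gamma+\delta}\right)^2\right].
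\label{eq-main}
\end{equation}
The first bound is the best possible under these assumptions.
In particular, for $\lambda=1$ and every $\mu$,
\begin{equation}
\xi_z\ge\gamma-\kappa\,(\mu+\alpha^2)^2,\qquad \kappa=\frac{1-2\alpha}{(1-\alpha)^4}.
\label{eq-one}
\end{equation}
\end{theorem}

For the 68\% and 95\% bands in a standard closure test this gives
\begin{equation}
\xi_1\ge0.6826-1.363\,(\mu+0.0252)^2,\qquad
\xi_2\ge0.9544-1.047\,(\mu+0.0006)^2 .
\label{eq-num}
\end{equation}
Nothing here depends on the number of data points, the number of parameters or the shape of the underlying law.

\begin{proof}
\emph{Reduction to one dimension.}
Let $p(y)=\Pb(F<t\,|\,y)+\tau\,\Pb(F=t\,|\,y)$.
As $\tau$ runs over $[0,1]$, $\E p$ runs from $\Pb(F<t)$ to $\Pb(F\le t)$, so we can fix $\tau$ such that $|2\E p-1|=\mu$.
If $\alpha\le p(y)\le1-\alpha$ then $t\in I_z(y)$, and we will bound the probability of this event.

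Averaging over $\omega$ first puts $p$ in the form of Lemma~\ref{lem-lip}, and the two constant cases are excluded by $\mu<1$.
So $\Phi^{-1}(p(Y(X)))$ is a $\lambda$-Lipschitz function of $X$.
Lemma~\ref{lem-q} then gives a non-decreasing, 1-Lipschitz $q$ with
\begin{equation}
\xi_z\ge\Pb(\alpha\le p\le1-\alpha)=\Pb(Z\in J),\qquad
\mu=\big|2\,\E\,\Phi(\lambda q(Z))-1\big|,
\end{equation}
where $J=\{x:|q(x)|\le u\}$.

\emph{First bound.}
If $J$ were empty, continuity would force $q>u$ everywhere or $q<-u$ everywhere, giving $\mu>\gamma$.
So $J$ is a non-empty closed interval, with possibly infinite endpoints $x_-\le x_+$.
If it contains $[-u,u]$ then $\xi_z\ge c(0)$ and we are done.
Otherwise we may assume $x_+<u$, since replacing $q(x)$ by $-q(-x)$ reflects $J$ and preserves $\mu$.

Put $b=u-x_+>0$.
By continuity $q(x_+)=u$.
For $x\ge x_+$ we have $q(x)\ge u$, and for $x\le x_+$ we have $x+b\le q(x)\le u$.
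Therefore
\begin{equation}
J\supset[-u-b,\,u-b],\qquad q(x)\ge\min(x+b,u).
\end{equation}
The first relation gives $\Pb(Z\in J)\ge c(b)$ and the second gives $\mu\ge m(b)$.
Since $m$ increases and $c$ decreases, the first bound follows.

\emph{Second bound.}
Let $D=\gamma_\lambda-c$ and $M=m+\delta$, which both vanish at $b=0$.
Differentiating,
\begin{equation}
D'(b)=\phi(u)\,b\,e^{-b^2/2}A(b),\qquad M'(b)=\frac{\lambda}{\pi}\,e^{-b^2/2}B(b),
\end{equation}
where
\begin{equation}
A(b)=\int_{-u}^{u}e^{bw}dw,\qquad B(b)=\int_{-\infty}^{u}W(w)\,e^{bw}dw,\qquad W(w)=e^{-(1+\lambda^2)w^2/2}.
\end{equation}
The ratio $R=D'/(M^2)'$ is thus a positive constant times $(b/M)(A/B)$.
We show that both factors are non-decreasing.

The derivative $(\ln B)'$ is the mean of a Gaussian centred at $b/(1+\lambda^2)$ and truncated from above, so it is at most $b$.
Hence $(\ln M')'\le0$, so $M$ is concave and $b/M$ is non-decreasing.

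Removing the region $w<-u$ can only raise that mean.
After pairing $w$ with $-w$, it follows that $(\ln B)'$ is at most the average of $w\tanh(bw)$ over $[0,u]$ with weight $W(w)\cosh(bw)$.
Likewise $(\ln A)'$ is the average of the same function with weight $\cosh(bw)$.
On $[0,u]$ the function $w\tanh(bw)$ increases while $W$ decreases, so the two have non-positive covariance under the latter weight.
This gives $(\ln B)'\le(\ln A)'$.

So $R$ is non-decreasing.
Then $D(b)=\int_0^bR\,d(M^2)\le R(b)M(b)^2$, which implies $(D/M^2)'\ge0$.
Hence $D/M^2$ is bounded by its limit $\gamma_\lambda/(\gamma+\delta)^2$ at infinity, which is the second bound.
Equation~(\ref{eq-one}) is the case $\lambda=1$, and its right-hand side is not positive when $\mu\ge\gamma$.

\emph{Optimality.}
Take $n=1$, $C=1$, $t=0$ and $F=-(y+\eta)$, so that $t\in I_z(y)$ exactly when $|y|\le z$.
Take $Y(x)=\min(\lambda(x+b),z+\epsilon)$ with $\epsilon>0$, for which $\xi_z=c(b)$.
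For small $\epsilon$ we can choose $b$ to give the prescribed $\mu$, and $b\to m^{-1}(\mu)$ as $\epsilon\to0$.
\end{proof}

The extremal data in the last step are not Gaussian, but little can be gained by insisting that they are.
An unbiased linear fit has $\xi_1=0.6827$, within $0.001$ of the bound at $\mu=0$.
At the other end, a fit which ignores the data can have any $\mu>\gamma$ and zero coverage.
The bound is also nearly exact for underestimated errors.
With $\lambda=1.2$ and $\mu=0$ it gives $\xi_1\ge0.59$, against $0.595$ for a linear fit whose errors are all too small by this factor.

The proof never used that $t$ is the true value.
Applying it to a median of the single fits gives a statement which needs no test at all.

\begin{corollary}
\label{cor-all}
Let $\lambda=1$, and let $t_*$ be a median of the single fits.
For every underlying law and every algorithm, $I_1$ and $I_2$ contain $t_*$ with probability at least $68.1\%$ and $95.4\%$.
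If $|t_*-t|\le\Delta$ throughout a class of laws, the bands extended by $\Delta$ on each side contain the truth with these probabilities throughout the class.
\end{corollary}

The first statement applies equally to real data with correctly stated Gaussian errors, where the law is unknown.
The central band thus accounts for the fluctuations of any fit, including fits whose replica distribution is very different from the Bayesian posterior~\cite{CRIT,COST}.
What remains to be controlled is the fixed offset $t_*-t$.

For some non-linear fits the offset vanishes for all laws at once.
Let the predictions $Ta$ and the observable $O(a)$ be linear in parameters $a$, as for deep-inelastic data with a linear parametrization.
Suppose that, in distribution over the seeds, $F(v+Ta)=F(v)+O(a)$ and $F(-v)=-F(v)$.
Then in a standard test $F-t$ is distributed as $F(C^{1/2}X+\eta)$, which is symmetric about zero, so $\mu=0$ for every $a$.
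This allows robust loss functions, outlier rejection and the reweighting of experiments by their own $\chi^2$, provided these depend on the residuals in an even way.
Applying a non-decreasing function to both $F$ and $t$, such as a cut at zero, cannot increase $\mu$.

The offset cannot be ignored in general.
Take $C=1$ and $n$ quantities whose true values are zero, fit each subject to positivity, and let the observable be their sum.
Then $F=\sum_i\max(y_i+\eta_i,0)$ and $\mu=1-2^{1-n}$.
Coverage requires $\Pb(F=0\,|\,y)\ge\alpha$, so Markov's inequality gives $\xi_z\le2^{-n}/\alpha$.
Many saturated positivity constraints can therefore destroy closure, and the sign bias detects this.

So far the number of replicas has been infinite.
The same conclusion holds for a sample of realistic size.

\begin{theorem}
\label{thm-N}
Let $\lambda=1$, let $F_{(1)}\le\dots\le F_{(N)}$ be $N$ replicas fitted to the same $y$, and let $1\le k\le N/2$.
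Then
\begin{equation}
\Pb\big(F_{(k)}\le t\le F_{(N+1-k)}\big)\ \ge\ \frac{N+1-2k}{N+1}-\frac{27}{16}\,(\mu+\delta_N)^2,
\qquad \delta_N^2=\prod_{j=0}^{3}\frac{k+j}{N+1+j}.
\end{equation}
\end{theorem}

\begin{proof}
Call a replica low if $F<t$, or with probability $\tau$ if $F=t$.
Given $y$, the number $K$ of low replicas is binomial with parameter $p(y)$, and the band contains $t$ if $k\le K\le N-k$.
Let $H(p)$ be the probability of this event, so that $H(0)=0$ and $H(p)=H(1-p)$.
Then $H'=\beta_k-\beta_{N+1-k}$, where $\beta_j$ is the density of the $\mathrm{Beta}(j,N+1-j)$ distribution.
On $[0,\frac12]$ we have $\beta_{N+1-k}/\beta_k=(p/(1-p))^{N+1-2k}\le1$, and so $0\le H'\le\beta_k$.
Consequently
\begin{equation}
\E H(p(y))=\int_0^{1/2}H'(\alpha)\,\Pb\big(\alpha\le p(y)\le1-\alpha\big)\,d\alpha .
\end{equation}
The proof of Theorem~\ref{thm-main} bounds this probability below by the right-hand side of Eq.~(\ref{eq-one}).
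The term $\gamma=1-2\alpha$ contributes $\int_0^1H\,dp=(N+1-2k)/(N+1)$, because $K$ is uniform on $\{0,\dots,N\}$ when $p$ is uniform.
The coefficient $\kappa$ is largest at $\alpha=1/3$, where it equals $27/16$.
Finally $\int_0^1\beta_k\,\alpha^4d\alpha=\delta_N^2$, so the Cauchy--Schwarz inequality gives $\int_0^1\beta_k\,(\mu+\alpha^2)^2d\alpha\le(\mu+\delta_N)^2$.
\end{proof}

With 100 replicas, the band from the 16th to the 85th therefore has coverage at least
\begin{equation}
0.6831-\tfrac{27}{16}\,(\mu+0.0291)^2,
\label{eq-100}
\end{equation}
which is again above 68.1\% at $\mu=0$.

These bounds give a closure test which needs no complete fit.
Perform $N_s$ independent single fits, and for each of $N_o$ observables record the average $\hat s$ of $\mathrm{sign}(F-t)$.
Hoeffding's inequality~\cite{HOEFF} gives $\Pb(|\hat s-s|>r)\le2e^{-N_sr^2/2}$, and a union bound yields the following.

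\begin{corollary}
\label{cor-test}
With confidence $1-\beta$, and simultaneously for all $N_o$ observables, Eqs.~(\ref{eq-one}), (\ref{eq-num}) and (\ref{eq-100}) hold with $\mu$ replaced by $|\hat s|+r$, where $r=\sqrt{2\ln(2N_o/\beta)/N_s}$.
\end{corollary}

As an illustration take one observable, $\beta=0.05$ and $N_s=2500$, which is the cost of the test in Ref.~\cite{INCONS}.
A fit with $s=0$ gives $|\hat s|\le0.04$ about 95\% of the time, and Eq.~(\ref{eq-100}) then certifies a coverage above 65.7\%.
The same effort spent on 25 complete fits would typically give 17 successes.
That does not exclude a coverage of 50\% at this confidence, since 17 or more would then occur with probability $0.054$.

The gain arises because the loss of coverage is quadratic in $\mu$.
If $s=0$, then with probability $1-\beta$ the certified loss in Eq.~(\ref{eq-one}) is at most $\kappa(2r+\alpha^2)^2$.
For any $\epsilon\ge4\kappa\alpha^4$, which is about $0.0035$ at $z=1$, this is at most $\epsilon$ once
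\begin{equation}
N_s\ge\frac{32\kappa}{\epsilon}\,\ln\frac{2N_o}{\beta}.
\end{equation}
Counting successes needs of order $1/\epsilon^2$ complete fits.
The order $1/\epsilon$ cannot be improved by any test which uses only the outputs of a fixed arrangement of replica fits.
To see this take $n=1$, $C=1$, $y\sim\mathcal{N}(t,1)$ and $F=y+\eta+b$, which loses coverage $z\phi(z)b^2+O(b^4)$.
However the $N_s$ fits share data sets, their outputs are Gaussian with covariance at least the identity.
Their relative entropy with respect to the case $b=0$ is then at most $N_sb^2/2$, so detecting $b\sim\sqrt\epsilon$ requires $N_s\gtrsim1/\epsilon$.

The bound can also be averaged over $x$, over flavours and over any ensemble of underlying laws.
By the Cauchy--Schwarz inequality, the average coverage obeys Eq.~(\ref{eq-one}) with $\mu$ replaced by its root mean square.
The mean square of $\mu$ is at most that of $s$, which is the expected product of the signs from two independent single fits to the same law.

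We turn finally to the band $\bar F\pm z\sigma$, which is the one normally plotted.
Let $d_z>0$ be the solution of
\begin{equation}
e^{-d^2/2}\;\E\,\mathrm{sech}(dZ)=\frac{1}{1+z^2}.
\label{eq-d}
\end{equation}
It is unique, since the left-hand side decreases strictly from 1 to 0.

\begin{theorem}
\label{thm-sd}
In a standard closure test, suppose that $\sigma(y)$ is finite for all $y$.
Let $P_+$ and $P_-$ be the probabilities that $\bar F\pm z\sigma$ lies entirely above and entirely below $t$.
If both are non-zero, then
\begin{equation}
\Phi^{-1}(P_+)+\Phi^{-1}(P_-)\le-2d_z .
\label{eq-sd}
\end{equation}
In particular, if the fit is balanced in the sense that $P_+=P_-$, its coverage is at least $2\Phi(d_z)-1$.
This value is attained by a smooth fit with $\mu=0$.
\end{theorem}

\begin{proof}
Take $C=1$.
Let the band lie above $t$ for data $y_1$ and below $t$ for data $y_0$, and write $|y_1-y_0|=2d$.
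We first show that $d>d_z$.
The standard deviations $\sigma_1,\sigma_0$ at these points are positive, since otherwise $F$ would be constant almost everywhere.
The means satisfy $\zeta=(\bar F_1-\bar F_0)/(\sigma_1+\sigma_0)>z$.

Draw a label $L\in\{0,1\}$ with $\Pb(L=1)=w=\sigma_0/(\sigma_0+\sigma_1)$, and fit one replica of $y_L$.
The variance of $F$ within labels is $w\sigma_1^2+(1-w)\sigma_0^2=\sigma_0\sigma_1$, and the variance between labels is $\zeta^2\sigma_0\sigma_1$.
The squared correlation of $F$ with $L$ is therefore $\zeta^2/(1+\zeta^2)$.
The seeds are independent of $L$, so this cannot exceed the squared correlation of $L$ with its conditional mean given $y_L+\eta$.
Writing $Q_j$ for the density of $\mathcal{N}(y_j,1)$, we obtain
\begin{equation}
\frac{\zeta^2}{1+\zeta^2}\le1-\frac{\E\,\mathrm{Var}(L\,|\,y_L+\eta)}{w(1-w)}=1-V(w),\qquad
V(w)=\int\frac{Q_0Q_1}{wQ_1+(1-w)Q_0}.
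\end{equation}
The function $V$ is convex, and $V(w)=V(1-w)$ by reflection through the midpoint of $y_0$ and $y_1$.
Hence $V(w)\ge V(\frac12)$.
If $v$ is the coordinate along $y_1-y_0$ measured from the midpoint, then $Q_1/Q_0=e^{2dv}$, and $V(\frac12)=e^{-d^2/2}\,\E\,\mathrm{sech}(dZ)$.
This is less than $1/(1+z^2)$, so $d>d_z$.

The two sets of data on which the band misses are thus at distance at least $2d_z$.
Equation~(\ref{eq-iso}) gives $1-P_-\ge\Phi(\Phi^{-1}(P_+)+2d_z)$, which is Eq.~(\ref{eq-sd}).

For equality take $n=1$, $y\sim\mathcal{N}(0,1)$, $t=0$ and $F=\tanh(dv)$, with $v=y+\eta$ and $d=d_z$.
Put $\rho=z^2/(1+z^2)$.
The band misses exactly when $\bar F^2>\rho\,\E[F^2|y]$.
At $y=d$, with $y_1=d$ and $y_0=-d$, we have $1-F=2Q_0/(Q_0+Q_1)$.
It follows that $\bar F=1-V(\frac12)=\rho$, and that $\E[F(1-F)|y]=0$ because the integrand is odd in $v$.
Moving to another $y$ multiplies the density of $v$ by a constant times $e^{(y-d)v}$.
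Since $F(1-F)$ has the sign of $v$, the difference $\bar F-\E[F^2|y]$ has the sign of $y-d$.
So does $\bar F-\rho$, because $\bar F$ is increasing.
For $y\ge0$ the band therefore misses exactly when $y>d$, and by symmetry the coverage is $2\Phi(d)-1$.
\end{proof}

Equation~(\ref{eq-d}) gives $d_1\approx0.92$ and $d_2\approx1.49$, so the worst coverages are about 64\% and 86\%.
In the extremal examples the fit is perfectly symmetric about the truth, and $I_1$ and $I_2$ have exactly their nominal coverage.
An absence of bias is thus enough to validate a band built from quantiles, but not one built from the standard deviation.

\section{Outlook}
\label{sec-out}

\noindent
The 68\% criterion of Ref.~\cite{DEANS} follows, for any Gaussian replica fit and any underlying law, from a single condition: that one-replica fits fall on either side of the truth equally often.
When the condition holds only approximately, the loss of coverage has an explicit quadratic bound and is cheap to certify.
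The results also favour quoting central intervals, since a two-sigma band can miss about three times as often as intended without any bias.

We have not shown that $\mu$ is small for the NNPDF code.
That must be measured, with the replicas generated as in Eq.~(\ref{eq-rep}), and the answer will depend on the law, particularly in extrapolation regions and where positivity is saturated.
The bounds also apply to each observable separately, rather than to a whole curve at once.
A natural next step is to measure the sign bias over a broad ensemble of input PDF sets, which single fits make much more affordable.

\end{document}
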